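# Theta divisors and the smash-nilpotence of CM cycles on compact Shimura curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Voevodsky's nilpotence conjecture for the CM cycles of all weights on the Kuga–Sato varieties attached to an indefinite quaternion division algebra over $\mathbb Q$. More precisely, we show that

1. the external square of every CM cycle is algebraically equivalent to zero;
2. every numerically trivial linear combination of intersections of divisors in the fibers is smash-nilpotent.

The proof also gives an explicit linear relation among CM cycles modulo rational equivalence.

## 1. Introduction

This paper concerns the external powers of algebraic cycles on Kuga–Sato varieties over compact Shimura curves. A cycle $z$ on a smooth projective variety $W$ is *smash-nilpotent* if some power $z\times\cdots\times z$ is rationally equivalent to zero on $W\times\cdots\times W$. Such cycles form a vector space, and they are numerically trivial. Voevodsky [Voe] and Voisin [Voi] proved that algebraically trivial cycles are smash-nilpotent. Voevodsky conjectured that all numerically trivial cycles are.

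The natural test cases are therefore nonzero elements of Griffiths groups. The conjecture is known for abelian threefolds [KS], for $1$-cycles on products of curves [Se1], and for uniruled threefolds [Se2]. See [La] and [Ka] for further cases. The main general tool is Kimura's theorem that a morphism between finite-dimensional motives of opposite parity is smash-nilpotent [Ki].

CM cycles are a basic source of nonzero elements in Griffiths groups. Schoen [Sc] used them to show that elliptic modular threefolds have Griffiths groups of infinite rank. Besser [Bes] carried this over to Shimura curves; see also [Li]. The motives of the varieties in [Bes] are not known to be finite-dimensional in general, so Kimura's theorem is not available. We prove the conjecture for these cycles by a direct argument.

### 1.1. Some notation

All varieties are over $\mathbb C$. Chow groups and homology have rational coefficients, and $\sim$ denotes algebraic equivalence.

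Let $B$ be an indefinite quaternion division algebra over $\mathbb Q$. A *quaternionic family* is a non-isotrivial abelian scheme $\pi:A\to X$ of relative dimension two over a smooth connected projective curve, together with a unital embedding $B\to \operatorname{End}(A/X)\otimes\mathbb Q$. The basic example is the universal family over a Shimura curve of fine level. Its pullback to any finite cover, ramified or not, is another. The *Kuga–Sato variety*
$$W_n=A\times_X\cdots\times_XA\qquad(n\text{ factors})$$
is smooth and projective of dimension $2n+1$.

### 1.2. The CM cycles

The Zariski closure $G$ of the monodromy group of $A$ is a $\mathbb Q$-form of $\mathrm{SL}_2$ (§2.1). Let $V_k$ be its irreducible rational representation of dimension $2k+1$. We view representations of $G$ as local systems on $X$. The local system with fibers $H_{2d}(A_x^n)$ is a direct sum of copies of the $V_k$.

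Every Hodge class $u\in H_{2d}(A_x^n)$ lifts uniquely to a polynomial in symmetric divisor classes on $A_x^n$ (Lemma 2.2). We write
$$[u]_x\in \mathrm{CH}_d(W_n)$$
for the direct image of this lift.

For $k\ge1$, the fiber $V_{k,x}$ contains a nonzero Hodge class $v$ exactly when $A_x$ has complex multiplication, and then $v$ is unique up to a scalar. Given an embedding $e$ of $V_k$ in the local system $H_{2d}(A^n_x)$, we call
$$z=[e(v)]_x$$
a *CM cycle of type $k$*. The classical case is $k=d=n$, which corresponds to automorphic forms of weight $2k+2$. For $k=d=n=1$, the cycle is a divisor on $A_x$ orthogonal to the Néron–Severi group of the generic fiber.

### 1.3. Main results

**Theorem 1.1.** *Let $A\to X$ be a quaternionic family, and let $z$ be a CM cycle of type $k\geq 1$ on $W_n$. Then*
$$z\times z\sim0\quad\text{on } W_n\times W_n.$$
*In particular, $z$ is smash-nilpotent.*

The proof is in §5.1. The exponent two is optimal whenever $z$ is nonzero in the Griffiths group.

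**Theorem 1.2.** *Let $z$ be a cycle on $W_n$ which is a linear combination of intersections of divisors on fibers $A^n_x$. If $z$ is numerically trivial on $W_n$, then it is smash-nilpotent.*

*In particular, on the threefold $A$, every numerically trivial cycle supported in finitely many fibers is smash-nilpotent.*

The proof is in §5.2.

**Remark 1.3.** We do not prove Voevodsky's conjecture for all cycles on $W_n$. In particular, our method says nothing about cycles which dominate $X$. It also uses the geometry of abelian surfaces, so it does not cover Shimura curves over larger totally real fields.

### 1.4. Two further results

The first concerns products of different cycles.

**Theorem 1.4.** *Let $z$ on $W_n$ and $z'$ on $W_{n'}$ be CM cycles of the same type, lying over points with the same CM field. Then $z\times z'\sim0$.*

The second is a relation modulo rational equivalence, of the kind predicted by the higher weight analog of the Gross–Kohnen–Zagier theorem [GKZ]. After a finite base change and an isogeny, $A$ contains a symmetric relative theta divisor $\Theta$ (§4.1). Let $\Sigma$ be the finite set of $x\in X$ for which $\Theta_x$ is a union of two elliptic curves. For $x\in\Sigma$, let $E_x$ be one of the two curves, and let $\xi\eta=t^{m_x}$ be a local equation of $\Theta$ at the node, where $t$ is a local parameter at $x$. Let $\lambda$ be the determinant of the Hodge bundle of $A$.

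**Theorem 1.5.** *For $x\in\Sigma$, let $z_x$ be the CM cycle on $W_2$ given by the component of $E_x\otimes E_x$ in the unique summand $V_2$ of $H_2(A_x)\otimes H_2(A_x)$. This component is nonzero, and*
$$\sum_{x\in\Sigma}m_x\,z_x=0\ \text{ in }\mathrm{CH}_2(W_2),\qquad \sum_{x\in\Sigma}m_x=5\deg\lambda>0.$$

Both theorems are proved in §5.3.

### 1.5. Outline of the proof

**1.5.1. Basic strategy.** The invariant tensor $c\in V_k\otimes V_k$ defines a cycle on $A_x^n\times A_x^n$ for every $x$. Its class in $W_n\times W_n$ modulo algebraic equivalence does not depend on $x$. At a CM point, $c$ splits under the CM torus as
$$c=c_{-k}+\cdots+c_k,$$
and $c_0$ gives a nonzero multiple of $z\times z$. We show separately that the $c_i$ with $i\ne0$ give algebraically trivial cycles, and that $c$ does.

**1.5.2. The Hecke side.** Take $r$ primes that split into principal factors in the CM order, and choose one factor of each. This gives $2^r$ endomorphisms of $A_x$ with the same norm. They lie on a bounded number of connected components of a Hecke correspondence. The resulting algebraic equivalences kill the $c_i$ with $i\neq0$.

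**1.5.3. The theta side.** Since $X$ has no cusps, $c$ cannot be computed by degeneration. We use instead the hyperelliptic relation between the diagonal and the antidiagonal of a genus two curve. This relation also underlies the vanishing of the modified diagonal of hyperelliptic curves in [GS].

We extend the relation over $X$ for the family of theta divisors and isolate an eigencomponent of multiplication by $3$. This expresses $\deg\lambda$ times the middle Künneth component of the diagonal of a fiber as a sum of products of curves.

**1.5.4. The comparison.** After transport to $V_k\otimes V_k$, these products involve only the $c_i$ with $i\ne0$. Since $\deg\lambda>0$, the class of $c$ vanishes.

Sections 3 and 4 each depend only on §2, and may be read in either order.

# Part I. The Hecke side

## 2. Hodge classes in the fibers

In this section we collect the standard facts that turn linear algebra over $G$ into statements about cycles.

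### 2.1. The period map

Fix a point $o\in X$. The space $H=H_1(A_o)$ is free of rank one over $B$. Thus $B'=\operatorname{End}_B(H)$ is isomorphic to $B^{\rm op}$. Let $G$ be its group of elements of reduced norm one, and let $\mathfrak g=V_1$ be the Lie algebra of $G$. Then $H_{\mathbb C}$ is the sum of two standard representations of $G_{\mathbb C}\cong\mathrm{SL}_2$.

Let $O\subset B'$ be the order preserving $H_1(A_o,\mathbb Z)$, and put $\Gamma=O\cap G(\mathbb Q)$.

The $B$-linear complex structures on $H_{\mathbb R}$ form two half-planes, which are interchanged by elements of negative norm. Let $\mathfrak H$ be the one containing the complex structure of $A_o$. By continuity, monodromy preserves $\mathfrak H$, so it takes values in $\Gamma$.

Let $X^\sharp\to X$ be the associated $\Gamma$-torsor. A point $a\in X^\sharp$ is a point of $X$ together with a $B$-linear marking
$$\phi_a:H_1(A_a,\mathbb Z)\to H_1(A_o,\mathbb Z),$$
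obtained from parallel transport followed by an element of $\Gamma$. The period map $p:X^\sharp\to\mathfrak H$ is holomorphic and $\Gamma$-equivariant.

**Lemma 2.1.** *The map $p$ is a branched covering of finite degree. The monodromy group is Zariski dense in $G$.*

*Proof.* Choose a compact set $\Omega\subset X^\sharp$ with $\Gamma\Omega=X^\sharp$. The group $\Gamma$ acts properly on $\mathfrak H$, so a compact subset of $\mathfrak H$ meets $\gamma p(\Omega)$ for only finitely many $\gamma$. Hence $p$ is proper. It is nonconstant on each component because $A$ is not isotrivial. This proves the first assertion.

It follows that $X^\sharp$ has finitely many components and that $\Gamma\backslash\mathfrak H$ is compact. So the monodromy group has finite index in the lattice $\Gamma$, and is Zariski dense. $\square$

The Hodge group of a fiber $A_x$ is a nontrivial connected reductive subgroup of the corresponding group $G_x$. It is therefore either $G_x$ or a maximal torus $T_x$. In the second case we call $x$ a *CM point*. Then $T_x$ is the norm one torus of the imaginary quadratic field $K=\operatorname{End}^0_B(A_x)$. In both cases the Hodge classes are the invariants of the Hodge group.

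### 2.2. Lifting classes to cycles

For an abelian variety $Y$, let $R(Y)\subset\mathrm{CH}^*(Y)$ be the subring generated by the symmetric divisor classes.

We use the main theorem of O'Sullivan [OS]. It provides subrings $D(Y)\subset \mathrm{CH}^*(Y)$, the *symmetrically distinguished* cycles, with two properties. They map isomorphically onto the rings of cycles modulo numerical equivalence. They are preserved by pullback and pushforward along homomorphisms.

**Lemma 2.2.** *Let $Y$ be isogenous to a power of a fiber $A_x$. Then $R(Y)=D(Y)$, and the cycle class map identifies this ring with the ring of Hodge classes.*

*Proof.* The map $[-1]$ acts trivially modulo numerical equivalence, so elements of $D(Y)$ are symmetric. A numerically trivial symmetric divisor class is zero. Hence every symmetric divisor class equals its distinguished lift, and $R(Y)\subset D(Y)$. Moreover, $D(Y)$ injects into the ring of Hodge classes.

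The invariants of $\mathrm{SL}_2$, or of its maximal torus, in the exterior algebra of a sum of standard representations are generated in degree two. By the Lefschetz $(1,1)$ theorem, $R(Y)$ therefore surjects onto the Hodge classes. $\square$

This justifies the notation $[u]_x$ of §1.2.

**Lemma 2.3.**

1. *Let $u\in H_{2d}(A_o^n)$ be $G$-invariant. There is a class $Z_u\in\mathrm{CH}^*(W_n)$ whose restriction to each fiber is the lift of $u$ to $R(A_x^n)$. In particular $[u]_x\sim[u]_{x'}$ for all $x,x'\in X$.*
2. *Let $\varphi:H_{2d}(A_o^n)\to H_{2d'}(A_o^{n'})$ be $G$-equivariant. There is a correspondence $\Phi$ from $W_n$ to $W_{n'}$ such that*
$$\Phi_*[u]_x=[\varphi(u)]_x$$
*for every $x\in X$ and every Hodge class $u\in H_{2d}(A_x^n)$.*

*Proof.* (1) By the invariant theory just used, we may assume that $u$ is Poincaré dual to an integral class in $H^2(A_o^n)$. This class is flat and has type $(1,1)$ on every fiber. So it defines a homomorphism from the abelian scheme $W_n$ to its dual. Pull back the Poincaré bundle along the graph. We obtain a line bundle which is symmetric on every fiber and has class $\pm2u$ there. This gives $Z_u$. Finally, $[u]_x$ is the intersection of $Z_u$ with the fiber over $x$.

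(2) By Poincaré duality, $\varphi$ is an invariant class on $A_o^{n+n'}$. Using (1) on $W_{n+n'}=W_n\times_XW_{n'}$, set
$$\Phi_*(z)=\mathrm{pr}_{2*}(Z_\varphi\cdot \mathrm{pr}_1^*z).$$
By the projection formula, $\Phi$ acts on cycles in the fiber over $x$ through the restriction of $Z_\varphi$ to that fiber. Now apply Lemma 2.2. $\square$

## 3. Hecke correspondences

In this section we show that the components of nonzero weight at a CM point are algebraically trivial.

### 3.1. The statement

Fix $k\ge1$ and an embedding $e:V_k\to H_{2d}(A_o^n)$. Put
$$\mathcal A=\mathrm{CH}_{2d}(W_n\times W_n)/\!\sim.$$
For a Hodge class $u\in(V_k\otimes V_k)_x$, let
$$\Psi_x(u)\in\mathcal A$$
be the direct image of $[(e\otimes e)u]_x$ under the embedding $W_{2n}\hookrightarrow W_n\times W_n$. Thus, if $z=[e(v)]_x$, then $\Psi_x(v\otimes v)$ is the class of $z\times z$.

Fix a nonzero invariant tensor $c\in V_k\otimes V_k$. Let $x$ be a CM point with field $K$. Then
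$$V_{k,x}\otimes K=\bigoplus_{i=-k}^kL_i,$$
where $\alpha\in K^\times$ acts on the line $L_i$, through the adjoint group, by $(\alpha/\bar\alpha)^i$. Write
$$c=\sum_{i=-k}^kc_i,\qquad c_i\in L_{-i}\otimes L_i.$$
Each $c_i$ is nonzero because $c$ is nondegenerate. We extend $\Psi_x$ to a $K$-linear map with values in $\mathcal A\otimes K$.

**Proposition 3.1.** *At every CM point $x$, we have $\Psi_x(c_i)=0$ for $i\ne0$.*

The proof occupies the rest of this section. We take $o=x$.

### 3.2. Cycles attached to isogenies

Let $Z=Z_{(e\otimes e)c}\in\mathrm{CH}^*(W_{2n})$ be given by Lemma 2.3(1). For a homomorphism $f:A_a\to A_b$ between two fibers, let $\omega(f)\in\mathcal A$ be the direct image of $Z|_{A_a^n\times A_a^n}$ under
$$A_a^n\times A_a^n\xrightarrow{\ \mathrm{id}\times f^n\ }A_a^n\times A_b^n\hookrightarrow W_n\times W_n.$$

A nonzero $\alpha\in O\cap K$ is an endomorphism of $A_x$. It acts on $H_{2d}(A_x^n)=\bigwedge^{2d}H^{\oplus n}$ as $N(\alpha)^d$ times the element $\alpha/\sqrt{N(\alpha)}$ of $G(\mathbb R)$. By Lemma 2.2,
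$$\omega(\alpha)=N(\alpha)^d\sum_{i=-k}^k(\alpha/\bar\alpha)^i\,\Psi_x(c_i).\tag{3.1}$$

Let $\mathcal H=\underline{\operatorname{Hom}}(\mathrm{pr}_1^*A,\mathrm{pr}_2^*A)$. This is a disjoint union of schemes finite and unramified over $X\times X$.

**Lemma 3.2.** *The function $\omega$ is constant on each connected component of $\mathcal H$.*

*Proof.* Two points of a component are joined by a chain of irreducible curves. So it suffices to consider a smooth connected projective curve $Y$ with maps $q_1,q_2:Y\to X$ and a homomorphism $F:q_1^*A\to q_2^*A$.

Pull $Z$ back to the smooth projective variety $W_{2n}\times_{X,q_1}Y$. Intersect with the fiber over $y\in Y$, and push forward to $W_n\times W_n$ by $\mathrm{id}\times F^n$. The result represents $\omega(F_y)$. Its class does not depend on $y$, because the fibers are algebraically equivalent. $\square$

For $\beta\in O$ of positive reduced norm, put
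$$\mathcal Y_\beta=\{(a,b)\in X^\sharp\times X^\sharp:\ p(b)=\beta\cdot p(a)\}.$$
For $(a,b)\in\mathcal Y_\beta$, the map $\phi_b^{-1}\beta\phi_a$ respects lattices and complex structures. So it is an isogeny $A_a\to A_b$. This defines a continuous map $\mathcal Y_\beta\to\mathcal H(\mathbb C)$.

**Lemma 3.3.** *The function $\omega$ takes at most $(\deg p)^2$ values on $K\cap\Gamma\beta\Gamma$.*

*Proof.* Fix $\tau_0\in\mathfrak H$. Given $(a,b)\in\mathcal Y_\beta$, choose a path from $p(a)$ to $\tau_0$. Lift it through the branched covering $p$ starting at $a$, and lift its $\beta$-translate starting at $b$. This joins $(a,b)$ inside $\mathcal Y_\beta$ to a point of $p^{-1}(\tau_0)\times p^{-1}(\beta\tau_0)$. By Lemma 3.2, $\omega$ takes at most $(\deg p)^2$ values on the image of $\mathcal Y_\beta$.

Let $a_0\in X^\sharp$ be the point $x$ with the identity marking. Suppose that $\alpha=\gamma'\beta\gamma$ lies in $K$, with $\gamma,\gamma'\in\Gamma$. Then $\alpha$ fixes $p(a_0)$. Hence $(\gamma a_0,\gamma'^{-1}a_0)$ lies in $\mathcal Y_\beta$, and the corresponding isogeny is $\alpha$. $\square$

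### 3.3. Many endomorphisms in one double coset

**Lemma 3.4.** *For every $r\geq1$, there are $2^r$ nonzero elements $\alpha\in O\cap K$ which lie in a single $\Gamma$-double coset and whose ratios $\alpha/\bar\alpha$ are pairwise distinct.*

*Proof.* Infinitely many primes split completely in the ring class field of the order $O\cap K$. So we can choose distinct primes $\ell_1,\dots,\ell_r$, unramified in $K$, such that $O\otimes\mathbb Z_{\ell_j}\cong M_2(\mathbb Z_{\ell_j})$ and $\ell_j=\varpi_j\bar\varpi_j$ with $\varpi_j\in O\cap K$. For $S\subset\{1,\dots,r\}$, put
$$\alpha_S=\prod_{j\in S}\varpi_j\prod_{j\notin S}\bar\varpi_j.$$
The valuations of $\alpha_S/\bar\alpha_S$ at the primes $(\varpi_j)$ determine $S$. All the $\alpha_S$ have norm $m=\ell_1\cdots\ell_r$.

Let $\alpha,\alpha'$ be two of them, and let $U$ be the group of norm one elements of $O\otimes\widehat{\mathbb Z}$. At a prime $\ell\mid m$, both lie in
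$$\mathrm{SL}_2(\mathbb Z_\ell)\operatorname{diag}(1,m)\,\mathrm{SL}_2(\mathbb Z_\ell).$$
At any other prime they are units of the same norm. Hence $\alpha'=g\alpha g'$ with $g,g'\in U$.

Since $B$ is indefinite, strong approximation gives an element
$$\gamma\in G(\mathbb Q)\cap g\,(U\cap\alpha U\alpha^{-1}).$$
Then both $\gamma$ and $(\gamma\alpha)^{-1}\alpha'$ lie in $G(\mathbb Q)\cap U=\Gamma$. So $\alpha'\in\Gamma\alpha\Gamma$. $\square$

### 3.4. Proof of Proposition 3.1

Apply Lemma 3.4 with $2^r>2k(\deg p)^2$. By Lemma 3.3, $\omega$ takes the same value at $2k+1$ of these elements. They have the same norm. So by (3.1) the Laurent polynomial
$$\sum_{i=-k}^kt^i\,\Psi_x(c_i),$$
with coefficients in the $K$-vector space $\mathcal A\otimes K$, takes the same value at $2k+1$ distinct points of $K^\times$. It is therefore constant. $\square$

# Part II. The theta side

## 4. A relation from the theta divisor

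In this section we express the middle Künneth component of the diagonal of a fiber in terms of products of curves.

### 4.1. Normalized families

There are only countably many CM points. At any other point, $\operatorname{End}^0(A_x)$ is the commutant of $G_x$, which is the division algebra $B$. So the geometric generic fiber of $A$ is simple.

This fiber is isogenous to a principally polarized abelian surface, whose theta divisor is then a smooth curve $C$ of genus two. We may take $C$ symmetric. The restriction of $[-1]$ to $C$ acts by $-1$ on differentials, so it is the hyperelliptic involution. In particular the Weierstrass points of $C$ are $2$-torsion points.

We call a quaternionic family *normalized* if its generic fiber contains such a curve $C$ and has rational $2$-torsion. Good reduction is invariant under isogeny. So every quaternionic family becomes normalized after a finite base change and an isogeny.

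For the rest of §4 we assume that $A$ is normalized. Let $\Theta\subset A$ be the closure of $C$. It is flat over $X$ and stable under $[-1]$. Each fiber $\Theta_x$ is an effective divisor with $\Theta_x^2=2$, so it defines a principal polarization. It is therefore either smooth of genus two, or a union of two elliptic curves meeting transversally in one point. Define $\Sigma$ and $m_x$ as in §1.4.

For $x\in\Sigma$, the involution $[-1]$ preserves each component of $\Theta_x$, since the two components have different classes. On each it fixes the node and three other points. The fixed locus is étale over $X$ wherever $\Theta$ is smooth over $X$. So these six points are the values at $x$ of the six Weierstrass sections.

Fix one Weierstrass section $w$, and let $E_x$ be the component of $\Theta_x$ which does not meet $w$.

### 4.2. The vertical part of the theta divisor

Let $D=\sum_xD_x[x]$ be a divisor on $X$ representing the restriction of $\mathcal O(\Theta)$ to the zero section. Write
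$$[\Theta]=\theta+\pi^*D.$$
The class $\theta$ is symmetric and trivial on the zero section. The theorem of the cube gives $[3]^*\theta=9\theta$. Since $[3]$ has degree $81$,
$$[3]_*\theta=9\theta,\qquad [3]_*\pi^*D=81\,\pi^*D.\tag{4.1}$$

**Lemma 4.1.** *We have $2\deg D=\deg\lambda>0$.*

*Proof.* The equality of intersection numbers $9^3\theta^3=([3]^*\theta)^3=81\,\theta^3$ gives $\theta^3=0$. Hence $\Theta^3=6\deg D$.

On every fiber, $\mathcal O(\Theta)$ has no higher cohomology, and its sections are spanned by the canonical one. So $R\pi_*\mathcal O(\Theta)=\mathcal O_X$. The relative tangent bundle is pulled back from $X$, and its Todd class is $1-\frac12\pi^*\lambda$. Grothendieck–Riemann–Roch gives
$$0=\tfrac16\Theta^3-\tfrac14\Theta^2\cdot\pi^*\lambda=\deg D-\tfrac12\deg\lambda.$$
Finally, $\lambda$ is ample on the moduli space of principally polarized abelian surfaces [FC, Ch. V], and the map from $X$ to this space is nonconstant. $\square$

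### 4.3. The relation

Let $\delta\in H_2(A_x)\otimes H_2(A_x)$ be the middle Künneth component of the diagonal. It is the $G$-invariant tensor dual to the intersection form.

**Proposition 4.2.** *There are integers $\nu_x$, almost all zero, such that in $\mathrm{CH}_2(W_2)$*
$$2\sum_xD_x\,[\delta]_x+\sum_x\nu_x\,[\Theta_x\otimes\Theta_x]_x+2\sum_{x\in\Sigma}m_x\,[E_x\otimes E_x]_x=0.\tag{4.2}$$

*Proof.* Let $h$ be a function on $C$ with polar divisor $2w$. The scheme $\Theta\times_X\Theta$ is flat over $X$ with integral generic fiber, so it is an integral threefold. Consider the rational function
$$g=\mathrm{pr}_1^*h-\mathrm{pr}_2^*h$$
on it. Define four maps $A\to W_2$ over $X$ by
$$i_1(a)=(a,a),\quad i_2(a)=(a,-a),\quad i_3(a)=(w,a),\quad i_4(a)=(a,w),$$
and put
$$I=i_{1*}+i_{2*}-2i_{3*}-2i_{4*}.$$
Since $h$ is the hyperelliptic map, the horizontal part of $\operatorname{div}(g)$ is $I[\Theta]$. The remaining part is a combination of components of the fibers $\Theta_x\times\Theta_x$. For $x\notin\Sigma$ there is only one component.

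*The vertical part over $x\in\Sigma$.* Let $F_1$ be the component of $\Theta_x$ meeting $w$, and let $F_2=E_x$. Let $\nu_{ab}=\nu_{ba}$ be the order of $g$ along $F_a\times F_b$.

Choose a Weierstrass section $w'\ne w$ meeting $F_b$. At the generic point of $F_a\times\{w'(x)\}$ the threefold is smooth over $X$, and no horizontal component of $\operatorname{div}(g)$ passes through this point. So, near the fiber over $x$, the divisor of $h-h(w')$ on the normal surface $\Theta$ is
$$2w'-2w+\nu_{1b}F_1+\nu_{2b}F_2.$$
Intersect this divisor with $F_1$, using $F_1\cdot F_2=-F_1^2=1/m_x$. For $b=1$ we get $\nu_{21}=\nu_{11}$. For $b=2$ we get $\nu_{22}=\nu_{12}+2m_x$.

Pushing $\operatorname{div}(g)$ forward to $W_2$, we conclude that
$$I\theta+I\pi^*D+\sum_x\nu_x[\Theta_x\times\Theta_x]+2\sum_{x\in\Sigma}m_x[E_x\times E_x]=0.\tag{4.3}$$

*Removing the horizontal term.* Since $3w=w$, each $i_j$ commutes with multiplication by $3$. By (4.1), $[3]_*$ acts by $9$ on the first term of (4.3) and by $81$ on the second. It acts by $81$ on the other terms too, because $\Theta_x$ and $E_x$ are symmetric divisors on $A_x$. Applying $\frac1{72}([3]_*-9)$, we see that (4.3) remains true without the term $I\theta$.

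It remains to show that $I[A_x]=2[\delta]_x$. We have $[w(x)]=[0]$ in $\mathrm{CH}_0(A_x)$, because $[2]_*$ is injective on Chow groups with rational coefficients [Bea]. Hence $I[A_x]$ comes from $R(A_x^2)$, and by Lemma 2.2 we may compute it in the homology of $A_x^2$.

Write the diagonal as $\sum_j\delta_j$ with $\delta_j\in H_j\otimes H_{4-j}$. The antidiagonal is $\sum_j(-1)^j\delta_j$. Moreover $\delta_0=[0\times A_x]$ and $\delta_4=[A_x\times0]$. The class of $I[A_x]$ is therefore $2\delta_2=2\delta$. $\square$

# Part III. The comparison

## 5. Proofs of the main theorems

In this section we combine Propositions 3.1 and 4.2.

### 5.1. Proof of Theorem 1.1

We use the notation of §3.1. The main step concerns all fibers, with or without complex multiplication.

**Theorem 5.1.** *For every $k\ge1$, every embedding $e$ and every $x\in X$, we have $\Psi_x(c)=0$.*

*Proof.* Choose a finite cover $X'\to X$, a normalized family $A'\to X'$, and an isogeny $A'\to A\times_XX'$. The induced map $W'_n\to W_n$ identifies the rational homology of corresponding fibers, with their $G$-actions. By Lemma 2.2 it also respects the lifts of Hodge classes. So the assertion for $A$ follows from the assertion for $A'$ by direct image. We may therefore assume that $A$ is normalized.

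As a representation of $G$,
$$H_2(A_o)=\textstyle\bigwedge^2H\cong\mathfrak g\oplus\mathbb Q^3.$$
Let $\rho:H_2(A_o)\to\mathfrak g$ be the projection. Using the action of $\mathfrak g$ on $V_k$, define a $G$-equivariant map
$$\mu:H_2(A_o)\otimes H_2(A_o)\to V_k\otimes V_k,\qquad \mu(u\otimes u')=\big(\rho(u)\rho(u')\otimes1\big)\,c.$$
We evaluate it on the three kinds of terms in (4.2).

* The tensor $\delta$ is invariant and nondegenerate. So $(\rho\otimes\rho)\delta$ is a nonzero multiple of the Casimir tensor. The Casimir operator acts on $V_k$ by a nonzero scalar because $k\ge1$. Hence $\mu(\delta)=\kappa c$ with $\kappa\ne0$.

* The class $\Theta_y$ is invariant. Hence $\mu(\Theta_y\otimes\Theta_y)=0$ for all $y\in X$.

* Let $y\in\Sigma$. Then $A_y$ is not simple, so $y$ is a CM point. The element $\rho(E_y)$ is fixed by $T_y$, so it lies in $\operatorname{Lie}T_y$. It therefore preserves each line $L_i$ and kills $L_0$. Hence $\mu(E_y\otimes E_y)$ is a linear combination of the $c_i$ with $i\neq0$. By Proposition 3.1, $\Psi_y(\mu(E_y\otimes E_y))=0$.

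Extend $(e\otimes e)\circ\mu$ by zero on the other Künneth components of $H_4(A_o^2)$. Lemma 2.3(2) gives a correspondence from $W_2$ to $W_{2n}$ realizing this map. Apply it to (4.2), and push forward to $W_n\times W_n$. We obtain
$$2\kappa\sum_yD_y\,\Psi_y(c)=0\quad\text{in }\mathcal A.$$
By Lemma 2.3(1), $\Psi_y(c)$ does not depend on $y$. By Lemma 4.1, $\deg D\ne0$. The theorem follows. $\square$

Now let $z=[e(v)]_x$ be a CM cycle. By Theorem 5.1 and Proposition 3.1,
$$\Psi_x(c_0)=\Psi_x(c)-\sum_{i\ne0}\Psi_x(c_i)=0.$$
Both $c_0$ and $v\otimes v$ span the line $L_0\otimes L_0$. So $\Psi_x(v\otimes v)$ vanishes in $\mathcal A\otimes K$, and hence in $\mathcal A$. This says that $z\times z\sim0$.

By the theorem of Voevodsky and Voisin, $z\times z$ is smash-nilpotent. Hence so is $z$. $\square$

### 5.2. Proof of Theorem 1.2

We may assume that $z$ has pure dimension $d$. Every divisor on an abelian variety is algebraically equivalent to a symmetric divisor class. So
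$$z\sim\sum_j[u_j]_{x_j}$$
for some Hodge classes $u_j$.

Decompose $H_{2d}(A_o^n)$ into irreducible representations. The components of each $u_j$ are again Hodge classes. Those in the nontrivial summands give CM cycles. By Lemma 2.3(1), the invariant components can all be moved to the fiber over $o$. Thus
$$z\sim[u]_o+z',$$
where $u$ is invariant and $z'$ is a sum of CM cycles.

By Theorem 1.1, $z'$ is smash-nilpotent, and hence numerically trivial. So $[u]_o$ is numerically trivial. For every invariant class $u'$ of complementary dimension, this gives
$$u\cdot u'=\deg\big([u]_o\cdot Z_{u'}\big)=0.$$
The intersection pairing is nondegenerate on invariants because $G$ is reductive. Hence $u=0$. So $z\sim z'$, and $z$ is smash-nilpotent.

For the last assertion, note that every cycle on an abelian surface is algebraically equivalent to a polynomial in divisor classes. $\square$

### 5.3. Proofs of Theorems 1.4 and 1.5

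*Proof of Theorem 1.4.* Write $z=[e(v)]_x$ and $z'=[e'(v')]_{x'}$. Identify the two CM fields with $K$ so that both complex structures are given by the same element of $K\otimes\mathbb R$. The modules $H_1(A_x)$ and $H_1(A_{x'})$ over the simple algebra $B\otimes K$ have the same dimension, so they are isomorphic. This gives a $B$-linear isogeny $f:A_x\to A_{x'}$.

After choosing markings, $f$ comes from a point of some $\mathcal Y_\beta$. Since $p$ is open, $f$ is not an isolated point of $\mathcal H$. Normalizing a curve through $f$, we obtain a smooth connected projective curve $Y$, maps $q_1,q_2:Y\to X$, and a $B$-linear isogeny $F:q_1^*A\to q_2^*A$ with $F_y=f$ for some $y\in Y$. Each isogeny class contains only countably many fibers of $A$, so both $q_1$ and $q_2$ are nonconstant.

Let $\tilde z=[e(v)]_y$ be the CM cycle for the quaternionic family $q_1^*A$. Then $z$ is a direct image of $\tilde z$.

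The local system $F_*^{-1}e'(V_k)$ is isomorphic to $V_k$, and $F_*^{-1}e'(v')$ spans its Hodge classes at $y$. By Lemma 2.3(2), some correspondence sends $\tilde z$ to $[F_*^{-1}e'(v')]_y$. The direct image of this cycle in $W_{n'}$ under $F$ is $z'$.

So $z\times z'$ is the image of $\tilde z\times\tilde z$ under a correspondence. Now apply Theorem 1.1 to $q_1^*A$. $\square$

*Proof of Theorem 1.5.* Let $x\in\Sigma$. The class of $E_x$ is nonzero and has square zero. It cannot be invariant, since the Néron–Severi group of a simple abelian surface contains no such class. So $\rho(E_x)\ne0$. Replacing $E_x$ by the other component only changes the sign of $\rho(E_x)$, so $z_x$ does not depend on this choice.

The tensor $\rho(E_x)\otimes\rho(E_x)\in\operatorname{Sym}^2\mathfrak g=V_2\oplus V_0$ has rank one, so it is not a multiple of the Casimir tensor. Hence its $V_2$-component is nonzero.

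Apply Lemma 2.3(2) to (4.2), with $\varphi$ the projection onto $V_2$. The invariant tensors $\delta$ and $\Theta_x\otimes\Theta_x$ map to zero. This gives $\sum m_xz_x=0$.

Next take for $\varphi$ the invariant form
$$u\otimes u'\longmapsto u\cdot u'-\tfrac12(u\cdot\Theta_x)(u'\cdot\Theta_x),$$
with values in $H_0(A_x)$. It sends $\delta$, $\Theta_x\otimes\Theta_x$ and $E_x\otimes E_x$ to $5$, $0$ and $-\frac12$ respectively. Taking degrees gives $10\deg D=\sum m_x$, and Lemma 4.1 completes the proof. $\square$

**Remark 5.2.** The last equality recovers Mumford's relation $10\lambda=\delta_0+2\delta_1$ on $\overline{\mathcal M}_2$ [Mu] for our family, which has no irreducible singular fibers. This gives an independent check on the coefficients in (4.2).
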